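\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{THE CRITICAL PHASE OF HINDERED ROTORS\\ AT ARBITRARY BARRIER HEIGHT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ground state of quantum rotors with coupling $t$ in an $n$-fold hindering potential is studied rigorously, uniformly in the barrier height. Let $\Delta$ be the gap of a single rotor. The chain is shown to be gapless, with correlations bounded above and below by powers of the distance, for $K\Delta\le t\le c\,n^4\Delta$, where $c$ and $K$ are absolute constants. For large $n$, a disordered, a critical and an ordered phase thus occur at every nonzero barrier. For high barriers the two boundaries are of order $\Delta$ and $n^4\Delta$. In higher dimensions order sets in at $t$ of order $\Delta$.
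\end{abstract}

\section{Introduction}

An oxygen atom in a bent $X$-O-$X$ bridge can circle the $X$-$X$ axis at little cost in energy. Artacho, Singh and G\'omez-Santos \cite{ASG} described such atoms as coupled quantum rotors, each hindered by a potential with $n$ minima. They took the phase diagram from the renormalization-group analysis of the classical planar model \cite{JKKN}, and added a mean-field estimate. Its most distinctive feature is a critical region of finite width in one dimension, expected for $n>4$. The argument is one of universality, and it does not locate that region.

The rigorous results I know of concern classical lattice models. Following Ref.~\cite{EPS}, Fr\"ohlich and Spencer \cite{FS81} proved that the planar model has a critical phase, and that clock models with large $n$ have one too. New proofs and extensions are given in Refs.~\cite{EL,AHPS,DEG}, and sharp exponents in Refs.~\cite{Park,PW,OAI}. For quantum rotors, order was proved in $d\ge2$ without the potential \cite{WPS}.

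A classical hindered model lies between the planar and clock models, so these results cover it for large $n$. The quantum chain cannot be treated in that way, because an infinite barrier freezes it. Its natural energy scale is the tunnel splitting $\Delta$, which is exponentially small for high barriers. Here the three phases are established for large $n$ and every barrier, and their boundaries are bounded in terms of $\Delta$ alone. The main new step is a deconvolution (Lemma 2). It reduces the chain, from above and from below, to Gaussian lattice models that depend on none of its parameters.

\section{Model and Hamiltonian}

On a periodic box in $\Z^d$ of even side $N$, the Hamiltonian is
\begin{equation}
{\cal H}=\sum_j h_j-2t\sum_{\av{i,j}}\cos(\phi_i-\phi_j),\qquad
h=-B\,\partial_\phi^2-2C\cos n\phi ,
\label{ham}
\end{equation}
with $B,t>0$, $C\ge0$ and $n\ge2$. For even $n$, rotating one sublattice by $\pi$ gives the sign of the coupling used in Ref.~\cite{ASG}. A rotation by $\pi/n$ reverses the sign of $C$. For odd $n$ only the sign in (\ref{ham}) is considered. Write $a=2\pi/n$ and $g=C/(n^2B)$, and let $\Delta$ be the gap of $h$.

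In the Feynman--Kac representation at inverse temperature $\beta$, define
\[
G(x,\tau)=\lim_{N\to\infty}\lim_{\beta\to\infty}\av{\cos(\phi_0(0)-\phi_x(\tau))},
\qquad r=1+|x|+B|\tau| .
\]
All bounds hold for every limit point in $N$. The symbols $c,K$ denote positive absolute constants. The prefactors $A,A'>0$ may depend on all parameters, but not on position.

\subsection{Correlation inequalities}

Let $\T=\mathbb R/2\pi\Z$. Let $\cG$ be the class of continuous, even, strictly positive functions $F$ on tori $\T^k$ for which
\[
\Gamma_F(x,y)=F(x-y)F(x+y)
\]
is a positive semidefinite kernel. This class is closed under products, integer linear substitutions, integration over some variables, and continuous positive limits. It contains $e^{J\cos u}$ for $J\ge0$, since then $\Gamma_F=e^{2J\cos x\cos y}$. It contains the heat kernel $V_\kappa(u)=\sum_q e^{-\kappa q^2/2+iqu}$, since then $\Gamma_F$ is a sum of two positive rank-one kernels. Hence it contains the Trotter weights of (\ref{ham}). Inequalities for paths are obtained by applying the next lemma to these weights and removing the discretization.

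Part (a) is Ginibre's inequality \cite{Gin} and part (b) is that of Messager, Miracle-Sol\'e and Pfister \cite{MMP}. Part (c) was found for lattice Gaussians by Regev and Stephens-Davidowitz \cite{RSD}.

\begin{lemma}
Let $F\in\cG$ and $m\in\Z^k$.

(a) If $P\ne0$ is a finite positive measure with $\hat P\ge0$, then $\av{\cos m\cdot u}_{FP}\ge\av{\cos m\cdot u}_F$.

(b) If $F=\prod_sF_s$ with $F_s\in\cG$, and $F^\xi(u)=\prod_sF_s(u-\xi_s)$, then $|\av{e^{im\cdot u}}_{F^\xi}|\le\av{\cos m\cdot u}_F$.

(c) Both $f=F/F(0)$ on $\T^k$ and $f=\hat F/\hat F(0)$ on $\Z^k$ take values in $[0,1]$ and satisfy
\begin{equation}
f(p+q)\,f(p-q)\ge f(p)^2f(q)^2 .
\label{par}
\end{equation}
\end{lemma}

\begin{proof}
Take two copies $u=x-y$ and $u'=x+y$. This substitution preserves Haar measure, and
\[
\cos m\cdot u-\cos(m\cdot u'-\alpha)=2\sin(m\cdot x-\alpha/2)\sin(m\cdot y-\alpha/2).
\]
For (a), smooth $P$ with a heat kernel and integrate this identity against the positive semidefinite kernel $\Gamma_F(x,y)P(x-y)$. For (b), use $\prod_s\Gamma_{F_s}(x-\xi_s/2,y-\xi_s/2)$ and optimize over $\alpha$. For (c), apply the Cauchy--Schwarz inequality to $\Gamma_F$ and to its Fourier matrix. That matrix has entry $\hat F(p)\hat F(q)$ at $(p+q,p-q)$ and diagonal entries $\hat F(p)\hat F(0)$. In particular $\hat F\ge0$, so $F\le F(0)$.
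\end{proof}

By (a), dropping a term of (\ref{ham}) or cutting a path lowers correlations, and pinning raises them. Thus $G$ increases with $t$ and $C$, $G(0,\tau)\ge e^{-B|\tau|}$, and $G(x,0)>0$. By (c), $\ell=-\log f$ obeys
\begin{equation}
\ell(p+q)\le2\ell(p)+2\ell(q),\qquad \ell(jp)\le j^2\ell(p)\quad(j\in\Z).
\label{quad}
\end{equation}
The second bound holds because the second differences of $j\mapsto\ell(jp)$ are at most $2\ell(p)$. By the first, it suffices to prove power laws or long-range order on a periodic set of space-time points. Passing to all points changes an exponent by at most a factor $4$.

\begin{lemma}[Deconvolution]
Let $Q$ be a positive definite quadratic form on a lattice with basis $e_1,\dots,e_k$. There is $\delta>0$ with the following property. If an even function $f$ with values in $[0,1]$ satisfies $f(0)=1$, Eq.~(\ref{par}), and $f(e_i)\ge1-\delta$ for all $i$, then $e^{-Q}/f$ is summable and positive definite.
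\end{lemma}

\begin{proof}
By Poisson summation, the Fourier transform of $e^{-Q}$ is a strictly positive continuous function on a torus. Let $\mu>0$ be its minimum. By (\ref{quad}),
\[
1\le 1/f(m)\le e^{2^k\delta'|m|^2},\qquad \delta'=-\log(1-\delta),
\]
where $|m|$ is the Euclidean norm of the coordinates. By dominated convergence, $\sum_me^{-Q(m)}(e^{2^k\delta'|m|^2}-1)<\mu$ for small $\delta$. The Fourier transform of $e^{-Q}/f$ is then positive.
\end{proof}

The lemma gives a finite-size criterion. Its use of phase noise for lower bounds is in the spirit of Ref.~\cite{GS}. Let $\mathbb S$ be $\T$ or its subgroup $\Z_n$. Call $F\in\cG$ on $\T^k$ a \emph{$\delta$-block} if it is invariant under common rotations by $\mathbb S$ and $\av{\cos(u_1-u_j)}_F\ge1-\delta$ for all $j$. If $\mathbb S=\Z_n$, require also $\av{\cos nu_1}_F\ge1-\delta$.

\begin{lemma}
Given $k$, $\kappa>0$ and $\mathbb S$, there is $\delta>0$ with the following property. Put a $\delta$-block on each vertex of a finite graph, and let the two blocks at the ends of each edge share one variable. Then, for variables $u,u'$ of the blocks $s,s'$,
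\[
\av{\cos(u-u')}\ge e^{-4\kappa}\av{\cos(\theta_s-\theta_{s'})}_{\rm Vil}^2 .
\]
The right side refers to the Villain model on the graph, with spins in $\mathbb S$ and edge weight $V_{2\kappa}$.
\end{lemma}

\begin{proof}
The function $f=\hat F/\hat F(0)$ is supported on the lattice $\{\sum q_j=0\}$, or on $\{\sum q_j\in n\Z\}$ if $\mathbb S=\Z_n$. The hypotheses say that $f\ge1-\delta$ on a basis of that lattice. By Lemma 2, $e^{-\kappa|q|^2/2}/f(q)$, extended by zero to $\Z^k$, is the Fourier transform of a probability measure $\rho$. Therefore
\[
(F*\rho)(u)\propto\int_{\mathbb S}d\theta\prod_jV_\kappa(u_j-\theta).
\]
Replacing each block by $F*\rho$ gives a mixture of the models $F^\xi$. By Lemma 1(b) this can only lower correlations. In the new model the $\theta_s$ have the Villain law, and $\av{\cos(u-\theta_s)}\ge e^{-\kappa/2}$ by Lemma 1(a). Now apply (\ref{quad}) twice.
\end{proof}

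\subsection{The single rotor}

Let $\psi>0$ be the ground state of $h$, with energy $E_0$. It is even and $a$-periodic. It decreases on $[0,a/2]$, because $\psi'$ vanishes at both ends and $\psi''$ can change sign only from negative to positive. With a bar denoting the average over a period, put
\[
B_*=\frac{B}{\overline{\psi^2}\;\overline{\psi^{-2}}}\le B,\qquad
\chi(\phi)=\int_0^\phi\frac{\psi^{-2}}{\overline{\psi^{-2}}} .
\]
The constant $B_*$ is the effective diffusion constant of Lifson and Jackson \cite{LJ}. The ratio $B_*/B$ is a positive continuous function of $g$ alone. We have $\chi(\phi+a)=\chi(\phi)+a$ and $|\chi(\phi)-\phi|\le a/2$. Also $|\chi(\phi)|\le|\phi|$ for $|\phi|\le a/2$, by convexity. A change of variable gives
\begin{equation}
\av{\psi f(\chi),(h-E_0)\psi f(\chi)}/\|\psi\|^2=B_*\,\overline{|f'|^2}.
\label{form}
\end{equation}
The choice $f=e^{i\chi}$ gives a state orthogonal to $\psi$. On the other hand, every real $f$ on $\T$ has variance at most $({\rm osc}f)^2/4\le(\pi^2/4)\overline{f'^2}$, in any probability measure. Hence
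\begin{equation}
4B_*/\pi^2\le\Delta\le B_* ,
\label{gap}
\end{equation}
so $B_*$ and $\Delta$ are interchangeable up to constants.

Let $k_\tau(x,y)$ be the kernel of $e^{-\tau h}$ on the real line. Let $p_\tau(y)\propto k_\tau(0,y)$ be the corresponding probability distribution on $a\Z$. Its standard deviation $\sigma(\tau)$ is continuous, with $\sigma(0+)=0$. Put $\bar\sigma(\tau)=\sup_{\tau'\le\tau}\sigma(\tau')$.

\begin{lemma}
(a) $p_\tau$ is even and log-concave.

(b) For a path on $[0,\tau]$ with any nonnegative $a$-periodic weights at its ends, including pinning to $a\Z$, the root mean square displacement is at most $\bar\sigma(\tau)+2a$.

(c) $\sqrt{2B_*\tau}-3a\le\bar\sigma(\tau)\le\sqrt{2B_*\tau}+a$.
\end{lemma}

\begin{proof}
(a) The path-crossing inequality \cite{KM} gives $k_\tau(0,y)k_\tau(a,y+a)\ge k_\tau(0,y+a)k_\tau(a,y)$. By periodicity this is log-concavity.

(b) A path that avoids $a\Z$ moves by less than $a$. Any other path is split at its first and last visits to $a\Z$, using the strong Markov property from both ends. Each outer piece moves by at most $a$. Given the two times, periodicity shows that the middle displacement has law $p_{\tau'}$ for some $\tau'\le\tau$.

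(c) The end weights $\psi$ give the stationary diffusion with generator $B\psi^{-2}\partial\psi^2\partial$. For this process $\chi(\phi)$ is a martingale with mean square increment $2B_*\tau$. Its root mean square displacement is therefore within $a$ of $\sqrt{2B_*\tau}$, and (b) gives the lower bound.

For the upper bound, view the process on a circle of length $2\pi M$. Its weight is in $\cG$, since $\psi$ is a limit of multiples of $e^{-sh}1$. By Lemma 1(a), pinning both ends to $a\Z$ raises the mean of $\cos[(\phi(\tau)-\phi(0))/M]$. Letting $M\to\infty$ shows that $\sigma(\tau)^2$ is at most the stationary mean square displacement.
\end{proof}

\section{Phase diagram}

\begin{theorem}
There are absolute constants $c,K,g_0,n_0$ such that, for all $B>0$, $C\ge0$ and $n\ge2$:
\begin{enumerate}
\item[(i)] If $t\le c_d\Delta$, where $c_d>0$ depends only on $d$, the ground state is gapped and $G$ decays exponentially.
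\item[(ii)] For each $\eta>0$ there is $K_\eta$, depending only on $\eta$, such that $G\ge A\,r^{-\eta}$ if $d=1$ and $t\ge K_\eta\Delta$. If $d\ge2$ and $t\ge K\Delta$, then $\inf G>0$.
\item[(iii)] If $d=1$, $n\ge n_0$ and $t\le c\,n^4\Delta$, then $G\le A'\,r^{-c\min(1,\sqrt{\Delta/t})}$.
\item[(iv)] If $d=1$, $C\ge g_0n^2B$ and $t\ge Kn^4\Delta$, then $G\ge1/2$ everywhere. For every $C>0$, $\inf G>0$ when $t$ is large enough.
\end{enumerate}
\end{theorem}

Take $K\ge K_1$, and enlarge $n_0$ so that $cn_0^4>K$. For $n\ge n_0$ the chain is then critical throughout $K\Delta\le t\le cn^4\Delta$, whatever the value of $C$. It is also gapless there. Indeed, $G(0,\tau)$ is the Laplace transform of a spectral measure. That measure has no atom at zero energy by (iii), and its support reaches zero by (ii).

Let $t_1$ be the coupling at which exponential decay ends in the chain, and $t_2\ge t_1$ the one at which long-range order begins. (For definiteness, use the upper limit in $N$.) After adjusting the constants, for all $n\ge2$,
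\[
c\le\frac{t_1}{\Delta}\le K\ \ \text{and}\ \ c\le\frac{t_2}{n^4\Delta}\quad\text{for all }C,
\qquad
\frac{t_2}{n^4\Delta}\le K\quad\text{for }g\ge g_0 .
\]

Part (i) is known. It is Yarotsky's theorem \cite{Yar} that a sum of gapped on-site terms, possibly unbounded, keeps its gap and exponential clustering under a perturbation that is small compared with the gap. Here $\av{e^{i\phi}}=0$ by symmetry. Parts (ii)--(iv) are proved below, using three known facts about classical models.

\begin{enumerate}
\item[(V2)] For large $J$, the Villain model on $\Z^2$ with edge weight $V_{1/J}$ and free boundary conditions satisfies $\av{\cos(\theta_0-\theta_y)}\ge A(1+|y|)^{-1/J}$ in infinite volume \cite{FS81}. See Ref.~\cite{PW}, Theorem 1.1, for the sharp form.
\item[(V3)] For large $J$, the same model on $\Z^3$ has long-range order \cite{FS82,GS}.
\item[(DG)] There are $\lambda,b_0,c_0>0$ with the following property. Let $m$ be the integer-valued field on $\Z^2$ with weight $\exp[-\frac\lambda2\sum_{\av{v,v'}}(m_v-m_{v'})^2]$. In the limit of large squares with zero boundary values,
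\[
\av{\cos b(m_0-m_y)}\le A(b)(1+|y|)^{-c_0b^2}\qquad(0<b\le b_0).
\]
This is the cosine-correlation corollary of Theorem 1.1 of Ref.~\cite{Park}. The periodic limit used there equals the zero-boundary limit \cite{Shef}; see Ref.~\cite{PW}, Section 2.1.3.
\end{enumerate}

\subsection{The end of the disordered phase: proof of (ii)}

Suppose first that $n$ is large. Divide time into windows $[kT,(k+1)T]$, with $T=\epsilon/B_*$. For $d=1$, keep in window $k$ only the links $\{j,j+1\}$ with $j\equiv k$ mod 2. Each linked pair is a block, whose four variables are its initial and final angles. The blocks form a square lattice. For $d=2$, use $2\times2$ squares of sites, shifted by $(1,1)$ in alternate windows. These blocks have eight variables and form a body-centered cubic lattice, which contains $\Z^3$ as a spanning subgraph. The case $d>2$ follows from $d=2$ by Lemma 1(a) and (\ref{quad}). In all cases keep only a large finite set of blocks.

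Next, replace the potential in block $s$ by $-2C\cos n(\phi-\alpha_s)$, and integrate over $\alpha_s\in\T$. This lowers correlations, since the original weight is recovered by pinning $\alpha_s=0$. Each block is now in $\cG$ and is invariant under all common rotations. Within an isolated block, angle differences have the same law as for the original paths with free ends.

We show that these are $\delta$-blocks. Write $z_j=e^{i\phi_j}$, and let $\|\cdot\|$ be the $L^2$ norm in the isolated block. By Lemmas 1(a) and 4, with or without the links,
\[
\|z_j(\tau)-z_j(\tau')\|\le\omega:=\sqrt{2\epsilon}+3a .
\]
The links contribute the weight $e^{-tTX}$, where
\[
X=\frac1T\int_0^T\sum_{\rm links}|z_i-z_j|^2\,d\tau .
\]
Let $\E_0$ denote expectation without the links. Cut the circle into $M$ equal arcs, and let $\cal A$ be the event that all initial angles lie in the same arc. Under $\E_0$ there are at most four such angles, independent and identically distributed, so $\cal A$ has probability at least $M^{-3}$. Two uses of Jensen's inequality give
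\begin{equation}
\av X\le-\frac{\log\E_0e^{-tTX}}{tT}
\le\E_0[X\,|\,{\cal A}]+\frac{3\log M}{tT}
\le12\Big[\frac{4\pi^2}{M^2}+2\omega^2M^3\Big]+\frac{3\log M}{tT}.
\label{link}
\end{equation}
Any two variables $u,u'$ of the block satisfy $\|e^{iu}-e^{iu'}\|\le2\omega+2\sqrt{\av X}$. To make this small, choose $M$ large, then $\epsilon$ and $a$ small, and then $tT=\epsilon t/B_*$ large. None of these choices involves $C$ or $B$.

Lemma 3 with $\mathbb S=\T$ and small $\kappa$, together with (V2) or (V3), now gives (ii) for $n\ge n_1$, where $n_1$ depends only on $\eta$. This includes $C=0$, where $n$ plays no role.

It remains to treat $n<n_1$. If $g\le g_0$, drop the potential and note that $B\le K\Delta$. If $g\ge g_0$, use the first part of (iv), proved independently below, with $n^4\le n_1^4$. For $d\ge2$, order along each axis implies order everywhere by (\ref{quad}). \qed

\subsection{The absence of order: proof of (iii)}

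Take windows of a length $T$ to be chosen, with $\beta/T$ even. Force $\phi_j$ to be constant during window $k$ whenever $j+k$ is even. This raises correlations. The frozen values $u_v$ live on a rotated square lattice. Each plaquette of it contains one moving rotor, whose path gives a weight $F(u_1,u_2,u_3,u_4)\in\cG$. Explicitly, $F$ is the kernel from $u_1$ to $u_2$, over the time $T$, of the operator
\[
h+2t[1-\cos(\phi-u_3)]+2t[1-\cos(\phi-u_4)]
\]
on the circle. Each frozen value also carries the factor $e^{2CT\cos nu_v}$, which is constant on $a\Z$.

For $b\in a\Z$, the function $f(m)=F(bm)/F(0)$ is defined on $\Z^4/\Z(1,1,1,1)$ and satisfies (\ref{par}). Let $Q(m)$ be $\lambda/4$ times the sum of the squared differences along the four sides of the plaquette. Let $\delta<1$ be the constant of Lemma 2 for this $Q$ and the basis $e_2,e_3,e_4$. It is absolute.

\medskip\noindent\emph{Reduction.} Suppose that $f(e_i)\ge1-\delta$ for $i=2,3,4$. For a large square $D$ of the rotated lattice, set
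\[
P(m)=\prod_{\rm plaquettes}\frac{e^{-Q}}{f}\ \prod_{v\notin D}{\bf 1}[m_v=0].
\]
By Lemma 2, $P$ is positive definite. It is summable because $f$ is bounded below. Its image under $m\mapsto bm$ mod $2\pi$ is therefore a positive measure with nonnegative Fourier coefficients. Multiplying the frozen model by this measure cancels every $f$ and leaves exactly the field of (DG), with $u_v=bm_v$. By Lemma 1(a),
\begin{equation}
G\le A'\,r^{-cb^2}\qquad\text{if }0<b\le b_0 .
\label{upper}
\end{equation}

\medskip\noindent\emph{Choice of $T$ and $b$.} Let $b_1$ be a positive multiple of $a$, and let $\Lambda\ge1$ be a large constant. Let $T$ be the first time at which $\sigma(T)=\Lambda b_1$. By Lemma 4(c),
\begin{equation}
T\le(\Lambda+3)^2b_1^2/(2B_*).
\label{time}
\end{equation}
Write $p=p_T$, $\sigma=\Lambda b_1$ and $\rho=p(2b_1)/p(0)$. By log-concavity, the set $2kb_1<|y|\le2(k+1)b_1$ has probability at most $\rho^{k-1}$. Hence
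\[
\Lambda^2\le4+4\sum_{k\ge1}(k+1)^2\rho^{k-1}.
\]
Fix $\Lambda$ so large that this forces $\rho\ge1-\delta/4$.

Chebyshev's inequality gives $p(0)\ge a/(7\sigma)$. Since $p$ decreases in $|y|$, we also have $p(y)\le3a\sigma^2/|y|^3$. The paths that wind around the circle therefore contribute
\[
\sum_{w\ne0}p(2\pi w)\le a\sigma^2\le7\sigma^3p(0).
\]

Consider the single path that starts at $0$ and ends anywhere in $a\Z$, and put $U=4t\int_0^T(1-\cos\phi)\,d\tau$. Lemma 4(b), applied on each $[0,\tau]$, gives
\[
\E U\le2tT(\Lambda+2)^2b_1^2 .
\]
The path ends in $[b_1,2b_1]$ with probability at least $(b_1/a)\,p(0)/2\ge1/(14\Lambda)$. So some $b\in a\Z\cap[b_1,2b_1]$ satisfies $\E[U\,|\,\phi(T)=b]\le14\Lambda\,\E U$. For this $b$, using $1-U\le e^{-U}\le1$,
\[
f(e_2)\ge\frac{(1-\delta/4)(1-14\Lambda\,\E U)}{1+7\sigma^3}.
\]
For the other two directions, use Jensen's inequality in the path measure that defines $F(0)$. There $\av{\sin\phi}=0$, and so
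\[
f(e_3)=f(e_4)\ge e^{-2tT(1-\cos b)}\ge e^{-4tTb_1^2}.
\]

By (\ref{time}), there are absolute constants $b_2\le b_0/2$ and $c_2$ such that all three values are at least $1-\delta$ whenever
\[
b_1\le\min\{b_2,(c_2B_*/t)^{1/4}\}.
\]
Take the largest multiple $b_1$ of $a$ with this property. It is positive if $n\ge n_0$ and $t\le cn^4\Delta$, and it is then at least half the right side. Equation (\ref{upper}) gives (iii). \qed

\subsection{The ordered phase: proof of (iv)}

\noindent\emph{High barriers.} Let $\gamma$ be the gap of $h$ on one well $I=[-a/2,a/2]$ with Neumann conditions. Its ground state is $\psi$. Let $w^2$ be the mean of $\phi^2$ on $I$ in this state. The ratios $\gamma/(n^2B)$ and $w^2/a^2$ depend only on $g$. By the harmonic approximation \cite{Sim}, they tend to $\infty$ and $0$ respectively as $g\to\infty$.

Fix a small $\epsilon$ and put
\[
T=\epsilon a^2/B_*,\qquad t=B_*/(\epsilon^2a^4).
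\]
Larger $t$ follow by monotonicity. Note that $tTa^2=1/\epsilon$ and $\gamma T\to\infty$. Below, $o(1)$ refers to $g\to\infty$ at fixed $\epsilon$, uniformly in $n$.

Subtract constants, so that the terms of $\cal H$ are $h_j-E_0$ and $2t[1-\cos(\phi_i-\phi_j)]$. Use the trial state $\psi\cos(\pi\chi/a)$ on $I$. Since $\psi$ decreases and $|\chi|\le|\phi|$, its squared norm is at least half that of $\psi$ on $I$. By (\ref{form}) its energy is at most $\pi^2B_*/a^2$, and its mean of $\phi^2$ is at most $2w^2$. The lowest Dirichlet level $W$ of $h-E_0$ on $I$, and the ground-state energy per site $e_0$, thus satisfy
\[
WT\le\pi^2\epsilon,\qquad e_0T\le\pi^2\epsilon+4tTw^2=\pi^2\epsilon+o(1).
\]

Call a cell $[j,j+1]\times[kT,(k+1)T]$ \emph{good} if both its paths stay inside one and the same well. The path measure is reflection positive in the lines that bound the cells, so the chessboard estimate \cite{FILS} applies. It bounds the probability that $k$ given cells are all bad by $\zeta^k$. Here $\zeta$ is a sum over the ways of being bad. Each term is the probability, per cell, that the event occurs in all cells after reflection. We estimate these terms as $\beta\to\infty$, using $Z\ge e^{-\beta Ne_0}$.

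\emph{The left path, or the right one, touches a barrier top.} After reflection, every second path does so in every window. Bound the link weights by $1$. Each of these two terms is then at most $\|R\|^{1/2}e^{e_0T}$, where
\[
R=e^{-T(h-E_0)}-e^{-T(h^D-E_0)}
\]
and $h^D$ has Dirichlet conditions at all barrier tops. The kernel of $R$ is nonnegative, so its norm is attained on an even $a$-periodic function. On such functions $R$ is the difference of the Neumann and Dirichlet semigroups on $I$.

These two semigroups are within $e^{-\gamma T}$ and $WT+e^{-\gamma T}$ of their ground-state projections. The projections differ by at most $\sqrt{W/\gamma}$, since the Dirichlet ground state has Neumann energy $W$. Hence $\|R\|\le\pi^2\epsilon+o(1)$.

\emph{Neither path touches a barrier top, but their wells differ.} After reflection, every path stays in one well forever, and neighbors are in different wells. The at most $n^N$ choices of wells are negligible as $\beta\to\infty$. If $\xi_j$ is the displacement from the center of the well, then
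\[
2t[1-\cos(\phi_j-\phi_{j+1})]\ge\frac{4t}{\pi^2}\Big(\frac{a^2}3-\xi_j^2-\xi_{j+1}^2\Big).
\]
Let $v$ be a normalized state on $I$, with component $v_\perp$ orthogonal to $\psi$. Then
\[
\|\xi v\|^2\le2w^2+\tfrac12a^2\|v_\perp\|^2,\qquad \av{v,(h-E_0)v}\ge\gamma\|v_\perp\|^2 .
\]
For large $g$ we have $\gamma\ge4ta^2/\pi^2$. The energy per site is then at least $4ta^2/(3\pi^2)-16tw^2/\pi^2$. This term is therefore at most $\exp[-4/(3\pi^2\epsilon)+\pi^2\epsilon+o(1)]$.

Thus $\zeta$ can be made as small as desired by choosing first $\epsilon$ and then $g_0$. By the Peierls argument, any two given cells of a large torus are joined by a path of good cells with probability at least $0.9$. Adjacent good cells have the same well. Moreover $\av{\cos n\phi}=1-o(1)$, by comparison with the single rotor, so $\av{\xi^2}=o(1)$. Hence $G\ge1/2$. By (\ref{gap}), the coupling used is at most $Kn^4\Delta$.

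\medskip\noindent\emph{Any $C>0$.} Fix $\kappa$ so small that the Villain model on $\Z^2$ with spins in $\Z_n$ has long-range order, by the Peierls argument. Let $\delta$ be given by Lemma 3 for $k=4$ and $\mathbb S=\Z_n$.

Use blocks of $L$ consecutive sites in a window of length $T$, shifted by $L/2$ in alternate windows. Between two overlapping blocks in consecutive windows, cut all paths but one. The blocks are then $\Z_n$-invariant, have four variables, and form a square lattice.

In an isolated block, $\|z_j(\tau)-z_j(\tau')\|^2\le2BT$. For fixed $L$ and $T$, the first inequality in (\ref{link}) shows that $\av X\to0$ as $t\to\infty$, since $X$ is arbitrarily small with positive $\E_0$-probability. For large $t$, any two angles in the block therefore satisfy
\[
\|z_i(\tau)-z_j(\tau')\|\le2\sqrt{2BT}+\sqrt{L\av X}\le3\sqrt{2BT}.
\]
Given all angles relative to $u_1$, the law of $u_1$ is proportional to $\exp[2CLT\,{\rm Re}(e^{inu_1}Y)]$. Here $Y$ is the average of $e^{in(\phi_j(\tau)-u_1)}$ over the block, and $\|Y-1\|\le3n\sqrt{2BT}$. Choose $T$ small, then $L$ so that $CLT$ is large, and then $t$ large. The blocks are then $\delta$-blocks, and Lemma 3 gives long-range order. \qed

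\subsection{What is not proved}

The constant $n_0$ is not explicit, so the value $n_0=5$ expected in Refs.~\cite{ASG,JKKN} is not reached. For $0<g<g_0$ the boundary $t_2$ is shown to be finite and at least $cn^4\Delta$, but the matching upper bound is not proved. The exponent in (iii) has the order $\sqrt{\Delta/t}$ suggested by spin-wave theory, whereas the one in (ii) is only shown to vanish as $t/\Delta\to\infty$. The behavior at the two transitions is not addressed.

\end{document}
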